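\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dlog}{d\log}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\title[Subadditivity fails in dimension about $\sqrt{2p}$]{Subadditivity of Kodaira dimension fails for separable fibrations of dimension about $\sqrt{2p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every characteristic $p\ge5$, we construct a separable fibration between smooth projective varieties which violates subadditivity of Kodaira dimension and has dimension at most $\sqrt{2p}+3p^{1/4}+5$. The previous bound was $2p-1$.
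\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $p>0$. By a \emph{fibration} we mean a morphism $f\colon X\to Y$ of normal projective varieties with $f_*\cO_X=\cO_Y$. It is \emph{separable} if its geometric generic fibre is reduced. If $\dim X=n$, $\dim Y=m$ and $X_\eta$ is the generic fibre, the strong form of Iitaka's inequality reads
\begin{equation}\tag{$C_{n,m}$}
\kappa(X)\ge\kappa(Y)+\kappa(X_\eta).
\end{equation}
Cascini, Ejiri, Koll\'ar and Zhang \cite{CEKZ} showed that it fails for separable fibrations in every positive characteristic. Their bound on the dimension of a counterexample is $2p-1$ for $p\ge3$, and $4$ for $p=2$. We lower it to $(1+o(1))\sqrt{2p}$. Set
$$d(p):=\sqrt{2p}+3p^{1/4}+5.$$

\begin{thm}\label{thm:main}
Let $p\ge5$. There is a smooth projective variety $X$ with
$$\kappa(X)=-\infty\quad\text{and}\quad \dim X\le\min\{d(p),2p-2\}$$
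which has two separable fibrations:
\begin{enumerate}
\item a fibration $X\to S$ onto a smooth surface of general type, whose generic fibre has non-negative Kodaira dimension;
\item a fibration $X\to T$ with $\kappa(T)\ge0$, whose generic fibre is a regular curve of arithmetic genus $(p-1)/2$.
\end{enumerate}
\end{thm}

Within the same bound, the failure can be as large as possible.

\begin{thm}\label{thm:gt}
Let $p\ge7$. There is a separable fibration $X\to Y$, with $X$ smooth and $\dim X\le d(p)$, such that $Y$ and $X_\eta$ are of general type and $\kappa(X)=-\infty$.
\end{thm}

\begin{cor}\label{cor:all}
Let $p\ge5$ and $n\ge2d(p)$. For every $m$ with $2\le m\le n-1$, the inequality $C_{n,m}$ fails for some separable fibration with smooth total space.
\end{cor}

\subsection{Previous work}
In characteristic zero, a proof of Iitaka's conjecture was recently announced in \cite{Ope26}. In positive characteristic, the inequality is known for fibrations with smooth geometric generic fibre if the relative dimension is one \cite{CZ15}, or if $\dim X=3$ and $p>5$ \cite{EZ16}. Further cases are surveyed in \cite[\S1.1]{CEKZ}.

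The examples of \cite{CEKZ} are fibre powers of a surface fibred in singular curves, such as Raynaud's surface. We keep their strategy of taking fibre products over a Tango--Raynaud curve, but we use new factors. The quadratic count that makes these factors efficient has a precedent in the theory of wild quotient singularities. Yasuda \cite{Yas19} showed that the discrepancies of a linear $\Z/p$-quotient with Jordan blocks of sizes $d_i$ are governed by the comparison of $\sum\binom{d_i}2$ with $p$. The analogue for $\alpha_p$ is studied in \cite{TY20,PRY26}. We do not use these results, but a nilpotent Jordan block is also at the centre of our computation. We do use standard techniques for quotients by $p$-closed vector fields \cite{RS76,Eke88,Pos23}, and the resolution of tame quotient singularities \cite{Ber17,BR19}.

\begin{defn}
As in \cite{CEKZ}, the \emph{Kodaira dimension} of a normal projective variety $V$ over a field is the minimum of $\kappa(Z,K_Z)$ over all normal projective birational models $Z$ of $V$. We say that $V$ is of \emph{general type} if $\kappa(V)=\dim V$.
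\end{defn}

A pluricanonical section on a regular projective variety is regular along every divisorial valuation. Hence any regular model attains the minimum. All the varieties whose Kodaira dimension we compute have such a model.

\subsection{Description of the paper}
Let $K$ be the function field of a curve, and let $t\in K\setminus K^p$. Our factors are the $n$-dimensional $K$-varieties
$$y^m=t^n+b_{n-1}^pt^{n-1}+\dots+b_1^pt+b_0^p$$
in the variables $y,b_0,\dots,b_{n-1}$. For $n=1$ these are the curves of \cite[\S3]{CEKZ}. We give such a factor the weight $\binom n2+\frac nm$. A product of factors has no pluricanonical forms once its total weight reaches $p-1$. Below this value, under an arithmetic condition on the pairs $(n,m)$, it has an explicit one. A curve has weight at most $1/2$, so $2p-2$ curves are needed to reach the threshold. A single factor of dimension about $\sqrt{2p}$ already comes close to it.

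Section~\ref{sec:constr} constructs the varieties and their smooth models. Section~\ref{sec:forms} studies their pluricanonical forms, and Section~\ref{sec:ex} proves the results above.

We prove no lower bound for the dimension of an arbitrary separable counterexample, and we do not know whether $\sqrt{2p}$ is optimal; see Remark~\ref{rem:sharp}. As in \cite{CEKZ}, our bases are uniruled and our geometric generic fibres are singular.

\section{The construction}\label{sec:constr}
From now on $p\ge5$.

\subsection{The base curve}\label{ss:curve}
Fix an integer $e\ge1$, and let $C$ be the smooth plane curve with affine equation $v^{pe}-v=t^{pe-1}$. It has a single point $\infty$ at infinity, and
$$\Div(dt)=pe(pe-3)\cdot\infty;$$
see \cite[Example~1.3]{Mu13} or \cite[\S2.1]{CEKZ}. Put $K=k(C)$, $s=t^{1/p}$ and $K'=K(s)=K^{1/p}$. Let $C'\to C$ be the corresponding cover of smooth projective curves.

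Let $\pi\in K$ be a uniformiser at $\infty$, and put $a=\pi^{-e(pe-3)}$. The form $d(a^pt)=a^p\,dt$ generates $\omega_C$ at $\infty$. Therefore the polar part of $a^pt$ is a $p$-th power, and there is $c\in K$ such that
$$t_\infty:=a^pt+c^p$$
is regular at $\infty$ and is an \'etale coordinate there. We put $s_\infty=as+c$.

\subsection{Cyclic covers of spaces of polynomials}
\begin{defn}
A \emph{block} is a pair of integers $(n,m)$ with $1\le n<p$, $m\ge2$ and $p\nmid m$. It is \emph{good} if $p\mid nm+1$. A \emph{type} is a finite non-empty list $\tau=((n_i,m_i))_i$ of blocks. We set
$$N(\tau)=\sum_in_i,\qquad \gamma(\tau)=\sum_i\left(\binom{n_i}2+\frac{n_i}{m_i}\right),$$
and we write $\tau_1\sqcup\tau_2$ for the concatenation of two types.
\end{defn}

For each $n$ with $1\le n<p$ there are good blocks $(n,m)$ with $m$ arbitrarily large. We always take $e$ divisible by all the $m_i$ under consideration.

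Fix a type $\tau$, and write $N=N(\tau)$ and $\gamma=\gamma(\tau)$. Take independent variables $b_{ij}$ for $0\le j<n_i$, and put
$$P_i(U)=U^{n_i}+\sum_{j<n_i}b_{ij}U^j.$$
We define $F=F_\tau=K(b_{ij},y_i)$ by
\begin{equation}\label{eq:F}
y_i^{m_i}=P_i(s)^p=t^{n_i}+\sum_{j<n_i}b_{ij}^pt^j.
\end{equation}
The $P_i(s)$ are linear polynomials in disjoint sets of variables, and $p\nmid m_i$. So these equations define a separable extension of degree $\prod m_i$ of $\bar K(b_{ij})$. Hence $F/K$ is a regular field extension, and $(t,b_{ij})$ is a separating transcendence basis of $F/k$.

Let $F'=F(s)$, and let $\partial$ be the $F$-derivation of $F'$ with $\partial s=1$. Put
$$\ell_{ij}=P_i^{(j)}(s)/j!\qquad(0\le j\le n_i).$$
Then $\ell_{in_i}=1$, and the remaining $\ell_{ij}$ are obtained from the $b_{ij}$ by a unitriangular affine substitution over $k[s]$. Moreover,
\begin{equation}\label{eq:jordan}
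\partial\ell_{ij}=(j+1)\ell_{i,j+1}\qquad(0\le j<n_i),
\end{equation}
and the coefficients $j+1$ are non-zero in $k$.

Since $y_i^{m_i}=\ell_{i0}^p$, there is a Laurent monomial $z_i$ in $y_i$ and $\ell_{i0}$ with $z_i^p=y_i$ and $z_i^{m_i}=\ell_{i0}$. Thus $F'$ is the rational function field over $K'$ in the $N$ variables
$$x_{i0}=z_i,\qquad x_{ij}=\ell_{ij}\quad(1\le j<n_i).$$

Write $db=\bigwedge_{i,\,j<n_i}db_{ij}$ and $d\ell=\bigwedge_{i,\,j<n_i}d\ell_{ij}$, and define
$$\Theta=\frac{dt\wedge db}{\prod_iz_i^{n_im_i+1}}\ \in\ F'\otimes_F\Omega^{N+1}_{F/k}.$$
Its $p$-th power $\Theta^p=(dt\wedge db)^{\otimes p}/\prod_iy_i^{n_im_i+1}$ is a rational $p$-canonical form of $F$.

The field $F$ has a second presentation of the same shape, adapted to $\infty$. Replace $t$ by $t_\infty$, replace $P_i(U)$ by $a^{n_i}P_i((U-c)/a)$, and replace $y_i$ by $a^{pn_i/m_i}y_i$. The fractional powers of $a$ here are integral powers of $\pi$, because $m_i\mid e$. Then $\ell_{ij}$ is multiplied by $a^{n_i-j}$, and $z_i$ by $a^{n_i/m_i}$. The form $dt\wedge db$ is multiplied by $a^{p+\sum\binom{n_i+1}2}$. So the form $\Theta_\infty$ of the second presentation equals $a^{p-\gamma}\Theta$, that is,
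\begin{equation}\label{eq:infty}
\Theta=\pi^{e(pe-3)(p-\gamma)}\,\Theta_\infty.
\end{equation}

\subsection{Smooth models}
We use the following theorem \cite[Theorem~E]{BR19}, which builds on \cite{Ber17}. \emph{If a variety over a perfect field is \'etale locally the quotient of a smooth scheme by a finite linearly reductive group scheme, then it is made smooth by a finite sequence of blow-ups.}

\begin{prop}\label{prop:model}
For each type $\tau$ there are a normal projective variety $Z_\tau$ with function field $F_\tau$, a morphism $Z_\tau\to C$, and a birational morphism $X_\tau\to Z_\tau$ with $X_\tau$ smooth and projective. Moreover:
\begin{enumerate}
\item if $\tau$ is the single block $(1,2)$, we may take $Z_\tau=X_\tau$ to be a smooth surface;
\item if $\tau=\tau_1\sqcup\tau_2$ and the $Z_{\tau_i}$ have been constructed, we may choose $Z_\tau$ so that the natural maps $Z_\tau\dashrightarrow Z_{\tau_i}$ are morphisms.
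\end{enumerate}
\end{prop}

\begin{proof}
Put $\chi_{ij}=\ell_{i,j+1}/\ell_{ij}$ for $0\le j<n_i$. These are Laurent monomials in the variables $x_{ij}$. By \eqref{eq:jordan}, in the coordinates $(s,x_{ij})$ we have
\begin{equation}\label{eq:field}
\partial=\frac{\partial}{\partial s}+\sum_{i,j}c_{ij}\,\chi_{ij}\,x_{ij}\frac{\partial}{\partial x_{ij}},\qquad c_{ij}\in k^*.
\end{equation}
Choose a smooth projective toric variety $Q$, with torus coordinates $x_{ij}$, on which the fractional ideal generated by $1$ and the $\chi_{ij}$ is invertible.

The two presentations of $F$ differ by multiplying the $x_{ij}$ by powers of $\pi$. They therefore define a $Q$-bundle $W\to C'$ with function field $F'$. It is smooth and projective, and its toric boundary $B$ has simple normal crossings. The function $s$ is an \'etale coordinate on $C'$ away from $\infty$. Near $\infty$ the same holds for $s_\infty$, and $a^{-1}\partial$ has the form \eqref{eq:field} in the second presentation. Dividing by a local generator of the fractional ideal, we see that near each point of $W$ some multiple $\xi$ of $\partial$ is a nowhere vanishing section of $T_W(-\log B)$.

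Let $Z_\tau$ be the quotient of $W$ by $\partial$. It has the same underlying space as $W$, and its structure sheaf is $\cO_W\cap F$. It is normal and projective, and it maps to $C$. We examine it at a closed point $x$.

If $\xi$ is non-zero at $x$ as an ordinary tangent vector, then $Z_\tau$ is smooth at $x$ by \cite{RS76}. Suppose that $\xi$ vanishes at $x$. As it does not vanish in $T_W(-\log B)$, there is a local equation $u$ of a component of $B$ through $x$ such that $\xi(u)/u$ has a value $\lambda\ne0$ at $x$.

The $F$-derivations of $F'$ form a line, so $\xi^p=h\xi$ with $h\in F'$. The derivation $\xi^p$ is again logarithmic, so $h$ is regular at $x$. The action on $(u)/\mathfrak m_x(u)$ gives $\lambda^p=h(x)\lambda$, so $h$ is a unit. Finally, $[\xi,\xi^p]=0$ gives $\xi(h)=0$, so $h\in\cO_{Z_\tau,x}$. On the \'etale neighbourhood in $Z_\tau$ defined by $g^{p-1}h=1$, we have $(g\xi)^p=g\xi$. Hence this neighbourhood is the quotient of a smooth scheme by $\mu_p$. The theorem quoted above now gives $X_\tau$.

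For (1), take $Q=\mathbb P^1$ with coordinate $z$. Then $\partial=\partial/\partial s+(2z)^{-1}\partial/\partial z$. This vector field is regular and nowhere zero on $\{z\ne0\}$, including $z=\infty$. The same holds for $z\partial$ near $\{z=0\}$. So the quotient is smooth.

For (2), choose $Q$ to be a toric modification of the product of the toric varieties used for $\tau_1$ and $\tau_2$. The resulting morphisms of bundles over $C'$ descend to the quotients.
\end{proof}

\section{Pluricanonical forms}\label{sec:forms}

\subsection{Orders along valuations}
Let $E$ be a function field of transcendence degree $d$ over $k$. Let $w$ be a divisorial valuation of $E$, scaled by any positive rational number. \emph{Logarithmic coordinates} at $w$ are elements $u_1,\dots,u_d$, of which one is a uniformiser and the others are units reducing to a separating transcendence basis of the residue field. For a rational $r$-canonical form
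$$\omega=\varphi\cdot(\dlog u_1\wedge\dots\wedge\dlog u_d)^{\otimes r}$$
we set $w(\omega)=w(\varphi)$. The $\cO_w$-span of the $\dlog u_i$ contains $\dlog h$ for every $h\in E^*$. So $w(\omega)$ does not depend on the coordinates, and
\begin{equation}\label{eq:logbound}
w(dh_1\wedge\dots\wedge dh_d)\ge w(h_1)+\dots+w(h_d).
\end{equation}
If $w$ has value group $\Z$, then $\omega$ is regular along $w$ if and only if $w(\omega)\ge r$.

A divisorial valuation $w$ of $F$ extends uniquely to $F'$, and we denote the extension by $w$ as well. We put $w(\Theta)=w(\Theta^p)/p$. The next lemma is a valuative form of the canonical bundle formula for a quotient by a vector field; compare \cite{RS76,Eke88,Pos23}.

\begin{lem}\label{lem:delta}
The maximum $\delta=\max\{w(h)-w(\partial h)\mid h\in F'\setminus F\}$ exists, and
\begin{equation}\label{eq:key}
w(\Theta)=w(ds\wedge d\ell)+(p-1)\delta-\sum_i\Bigl(n_i+\frac1{m_i}\Bigr)w(\ell_{i0}).
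\end{equation}
Here $ds\wedge d\ell$ is a form of $F'$.
\end{lem}

\begin{proof}
The valuation ring of $w$ in $F$ is excellent, so either the ramification index or the residue degree of $F'/F$ equals $p$. In the first case, let $\zeta$ be a uniformiser of $F'$. In the second, let $\zeta$ be a unit whose residue generates the residue field extension.

In both cases there are $u_1,\dots,u_N\in F$ such that $(\zeta^p,u_1,\dots,u_N)$ and $(\zeta,u_1,\dots,u_N)$ are logarithmic coordinates on $F$ and $F'$ respectively. In both cases we also have $w(\sum_{r<p}\alpha_r\zeta^r)=\min_rw(\alpha_r\zeta^r)$ for $\alpha_r\in F$. Put $\lambda=\partial\zeta/\zeta$. Since $\partial=\lambda\zeta\,\partial/\partial\zeta$, we get $\delta=-w(\lambda)$.

Expand $\zeta$ in powers of $s$ with coefficients in $F$. This shows that $\dlog(\zeta^p)=\lambda^p\,dt$ in $\Omega_{F/k}$, and that $\dlog\zeta\equiv\lambda\,ds$ in $\Omega_{F'/k}$ modulo the span of the $du_i$. Put $\omega=\bigwedge_i\dlog u_i$, and write $dt\wedge db=J\,dt\wedge\omega$ with $J\in F$. The form $dt$ maps to zero in $\Omega_{F'/k}$, so $db=J\omega$ in $\Omega^N_{F'/k}$. Therefore
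$$dt\wedge db=J\lambda^{-p}\,\dlog(\zeta^p)\wedge\omega,\qquad ds\wedge db=J\lambda^{-1}\,\dlog\zeta\wedge\omega.$$
Hence $w(dt\wedge db)=w(ds\wedge db)+(p-1)\delta$. We conclude using $ds\wedge db=ds\wedge d\ell$ and $z_i^{m_i}=\ell_{i0}$.
\end{proof}

\subsection{Types of weight less than $p-1$}
\begin{prop}\label{prop:regular}
Assume one of the following:
\begin{enumerate}
\item[(a)] all blocks of $\tau$ are good, and $\gamma<p-1$;
\item[(b)] one block of $\tau$ is $(1,2)$, the others are good, and $\gamma<p-\frac76$.
\end{enumerate}
Then $\Theta^p$ is a regular $p$-canonical form on $X_\tau$, and it vanishes along every component of the fibre over $\infty$. In particular, $\kappa(X_\tau)\ge0$.
\end{prop}

\begin{proof}
Let $w$ be a divisorial valuation of $F$ with value group $\Z$ and with $w(t)\ge0$. It suffices to prove that $w(\Theta)\ge1$. Indeed, the same statement for the second presentation, together with \eqref{eq:infty}, gives $w(\Theta)>1$ for the valuations lying over $\infty$.

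\smallskip
\emph{Step 1. We have $w(\Theta)>0$.}
Taking $h=s$ in the definition of $\delta$ gives $\delta\ge w(s)\ge0$. Put $\mu_i=w(\ell_{i0})$. By \eqref{eq:jordan} and $\ell_{in_i}=1$,
\begin{equation}\label{eq:chain}
w(\ell_{ij})\ge\mu_i-j\delta,\qquad\mu_i\le n_i\delta.
\end{equation}
By \eqref{eq:logbound}, we obtain $w(ds\wedge d\ell)\ge\sum_i\bigl(n_i\mu_i-\binom{n_i}2\delta\bigr)$. Then \eqref{eq:key} gives
\begin{equation}\label{eq:lower}
w(\Theta)\ge(p-1-\gamma)\delta+\sum_i\frac{n_i\delta-\mu_i}{m_i}\ge(p-1-\gamma)\delta.
\end{equation}
So $w(\Theta)>0$ unless $\delta=0$ and all $\mu_i=0$. In that case all the $\ell_{ij}$, and hence all the $b_{ij}$, have non-negative value. Then $dt\wedge db$ is regular along $w$, and $w(\Theta)=w(dt\wedge db)\ge1$.

\smallskip
\emph{Step 2. Integrality.}
If the $i$-th block is good, then $z_i^{n_im_i+1}$ is a power of $y_i$, and so has integral value. In case (a), it follows that $w(\Theta)$ is an integer, and we are done by Step~1.

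In case (b), give the block $(1,2)$ the index $0$. Write $b_0,y_0,z_0,\ell_0$ for its variables, so that
$$\ell_0=s+b_0=z_0^2,\qquad y_0^2=t+b_0^p.$$
Put $r=w(y_0)$. Then $pw(\Theta)$ is an integer, and
\begin{equation}\label{eq:cong}
pw(\Theta)\equiv-3r\pmod p.
\end{equation}
If $p\mid r$, we are again done by Step~1.

\smallskip
\emph{Step 3. Case \textup{(b)} with $p\nmid r$.}
Now $w(\ell_0)=2r/p\notin\Z$, so the values of $1,\ell_0,\dots,\ell_0^{p-1}$ are distinct modulo $\Z$. As $\partial\ell_0=1$, it follows that $\delta=w(\ell_0)=2r/p$. In particular $r\ge1$, and $w(b_0)=w(\ell_0-s)\ge0$.

For $i\ne0$, expand
$$\ell_{i0}=P_i(-b_0+\ell_0)=\sum_{j=0}^{n_i}\beta_{ij}\ell_0^j,\qquad\beta_{ij}=P_i^{(j)}(-b_0)/j!\in F^*,\quad\beta_{in_i}=1.$$
The terms have distinct values modulo $\Z$. Hence the numbers
$$\rho_{ij}=w(\beta_{ij})+j\delta-\mu_i\qquad(0\le j\le n_i)$$
are distinct non-negative elements of $\frac1p\Z$. In increasing order they are at least $0,\frac1p,\dots,\frac{n_i}p$, so
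\begin{equation}\label{eq:rho}
\sum_{j<n_i}\rho_{ij}+\frac{\rho_{in_i}}{m_i}\ge\frac1p\left(\binom{n_i}2+\frac{n_i}{m_i}\right).
\end{equation}
The $\beta_{ij}$ with $j<n_i$ are obtained from the $b_{ij}$ by a unitriangular affine substitution over $k[b_0]$. Therefore
$$dt\wedge db=d(y_0^2)\wedge db_0\wedge\bigwedge_{i\ne0,\ j<n_i}d\beta_{ij}.$$
Apply \eqref{eq:logbound} in $F$, and use $w(y_0^2)=p\delta$ and $\mu_i=n_i\delta-\rho_{in_i}$. This gives
\begin{align*}
w(\Theta)&\ge p\delta-\tfrac32\delta+\sum_{i\ne0}\Bigl(\sum_{j<n_i}w(\beta_{ij})-\bigl(n_i+\tfrac1{m_i}\bigr)\mu_i\Bigr)\\
&=(p-1-\gamma)\delta+\sum_{i\ne0}\Bigl(\sum_{j<n_i}\rho_{ij}+\frac{\rho_{in_i}}{m_i}\Bigr).
\end{align*}
By \eqref{eq:rho}, we get
$$pw(\Theta)\ge2r(p-1-\gamma)+\gamma-\tfrac12.$$
Recall that $\gamma<p-\frac76$. If $r\ge2$, the right-hand side exceeds $p-1$, so the integer $pw(\Theta)$ is at least $p$. If $r=1$, it exceeds $p-\frac43$, and \eqref{eq:cong} forces $pw(\Theta)\ge2p-3\ge p$.
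\end{proof}

\begin{cor}\label{cor:S}
The surface $S=X_{(1,2)}$ is of general type.
\end{cor}

\begin{proof}
Write $y^2=t+b^p$ for its equation, so that $\Theta^p=(2y\,dy\wedge db)^{\otimes p}/y^3$. This form vanishes to order $p-3>0$ along the horizontal curve $\{y=0\}$. By Proposition~\ref{prop:regular}, its divisor is effective and also contains the fibre over $\infty$ in its support. An effective divisor on a fibred surface whose support contains a whole fibre and a horizontal curve is big.
\end{proof}

\begin{cor}\label{cor:big}
Let $\tau$ be a single good block $(n,m)$ with $n\ge2$, $\binom{n+1}2\le p-1$ and $m\ge pn$. Then $X_\tau$ is of general type.
\end{cor}

\begin{proof}
We drop the index $i$. We have $p-1-\gamma\ge n-\frac1p>n-1$. By Proposition~\ref{prop:regular}, $D=\Div(\Theta^p)$ is effective and its support contains the fibre over $\infty$. Let $w$ be the valuation of a prime divisor of $X_\tau$ outside that fibre. We use \eqref{eq:chain} and \eqref{eq:lower}.

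If $w(y)>0$, then $\mu\ge m/p\ge n$. So $\delta\ge1$ and $w(\Theta)>1$.

If $w(y)=0$ and some $b_j$ has a pole along $w$, then $\mu=0$ and $w(\ell_j)\le-1$ for some $j\le n-1$. So $\delta\ge1/(n-1)$, and again $w(\Theta)>1$.

Thus the support of $D$ contains the zeros of $y$, and all those poles of the $b_j$ that are not poles of $y$. For a small rational $\varepsilon>0$, the divisor $D-\varepsilon\Div(y)$ is therefore effective, and its support contains all the poles of $t,b_0,\dots,b_{n-1}$. These functions form a transcendence basis, so this divisor is big.
\end{proof}

\subsection{Types of weight at least $p-1$}
\begin{prop}\label{prop:neg}
If $\tau$ is any type with $\gamma\ge p-1$, then $\kappa(X_\tau)=-\infty$.
\end{prop}

\begin{proof}
Otherwise there is a regular pluricanonical form $\varphi\,\Theta^r$ on $X_\tau$, with $\varphi\in F^*$ and $r$ a positive multiple of $p$. It is regular along every divisorial valuation. So for every integer-valued divisorial valuation $w$ of $F'$ we have
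\begin{equation}\label{eq:reg}
w(\varphi)+rw(\Theta)\ge r.
\end{equation}

The open subset $\{\prod y_i\ne0\}$ of the affine $K$-variety \eqref{eq:F} is \'etale over $\mathbb A^N_K$, and $\Theta^p$ has neither zeros nor poles on it. Hence $\varphi$ is a regular function on this subset. In particular,
$$\varphi\in K'\bigl[z_i^{\pm1},\ \ell_{ij}\ (1\le j<n_i)\bigr].$$

We test $\varphi$ against monomial valuations $w$ in the variables $x_{ij}$ which are trivial on $K'$. For such a valuation, $ds\wedge\bigwedge\dlog x_{ij}$ has value $0$. Also, $\partial$ preserves $K'$ and is given by \eqref{eq:field}. It follows that
\begin{gather*}
w(ds\wedge d\ell)=\sum_{i,\,j<n_i}w(\ell_{ij}),\\
\delta\le\max\bigl\{0,\ w(\ell_{ij})-w(\ell_{i,j+1})\ (j<n_i)\bigr\}.
\end{gather*}

First fix $i$. Define $w_i$ by $w_i(z_i)=-1$ and $w_i(\ell_{ij})=-m_i$ for $1\le j<n_i$, with value $0$ on the variables of the other blocks. Then $\delta\le0$, and \eqref{eq:key} gives
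$$w_i(\Theta)\le-n_im_i+(n_im_i+1)=1.$$
So $w_i(\varphi)\ge0$ by \eqref{eq:reg}. Hence every monomial $\prod x_{ij}^{u_{ij}}$ occurring in $\varphi$ satisfies
\begin{equation}\label{eq:deg}
\frac{u_{i0}}{m_i}+\sum_{j\ge1}u_{ij}\le0\quad\text{for all }i,\qquad u_{ij}\ge0\quad\text{for }j\ge1.
\end{equation}

Next put $M=\prod m_i$. Define $w_*$ by $w_*(z_i)=Mn_i/m_i$ and $w_*(\ell_{ij})=M(n_i-j)$. Then $\delta\le M$, and \eqref{eq:key} gives
$$w_*(\Theta)\le M\Bigl(p-1+\sum_i\bigl(\tbinom{n_i+1}2-n_i^2-\tfrac{n_i}{m_i}\bigr)\Bigr)=M(p-1-\gamma)\le0.$$
By \eqref{eq:deg}, each monomial of $\varphi$ has value
$$M\sum_i\Bigl(\frac{n_iu_{i0}}{m_i}+\sum_{j\ge1}(n_i-j)u_{ij}\Bigr)\le M\sum_in_i\Bigl(\frac{u_{i0}}{m_i}+\sum_{j\ge1}u_{ij}\Bigr)\le0.$$
So $w_*(\varphi)\le0$, which contradicts \eqref{eq:reg}.
\end{proof}

For $n$ copies of the block $(1,m)$, the condition $\gamma\ge p-1$ becomes $n\ge m(p-1)$. This is the bound found in \cite[\S3]{CEKZ}.

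\section{The counterexamples}\label{sec:ex}

\begin{lem}\label{lem:fib}
Let $\tau=\tau_1\sqcup\tau_2$, and choose $Z_\tau$ as in Proposition~\ref{prop:model}(2). Then $X=X_\tau$ has dimension $N(\tau)+1$, and $X\to Z_{\tau_1}$ is a separable fibration. If $\kappa(X_{\tau_2})\ge0$, then $\kappa(X_\eta)\ge0$. If $X_{\tau_2}$ is of general type, then so is $X_\eta$.
\end{lem}

\begin{proof}
The field $F_\tau$ is the fraction field of $F_{\tau_1}\otimes_KF_{\tau_2}$, and $F_{\tau_2}/K$ is regular. Hence $F_\tau/F_{\tau_1}$ is regular, and the morphism is a separable fibration.

Let $V$ be the generic fibre of $X_{\tau_2}\to C$. It is regular, and $K_V$ is the restriction of $K_{X_{\tau_2}}$. So $\kappa(V,K_V)\ge0$ in the first case, and $K_V$ is big in the second. Since $F_{\tau_1}/K$ is separable, $V\otimes_KF_{\tau_1}$ is a regular projective model of $X_\eta$. Its plurigenera are those of $V$, by flat base change.
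\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write
\begin{equation}\label{eq:tri}
p-2=\sum_i\binom{n_i}2\qquad\text{with }n_i\ge2.
\end{equation}
Then $n_i<p$. Choose good blocks $(n_i,m_i)$ with $\varepsilon:=\sum n_i/m_i<\frac13$. Let $\tau_1$ be the single block $(1,2)$. Let $\tau_2$ consist of the blocks $(n_i,m_i)$ and one block $(1,2)$. Then
$$\gamma(\tau_2)=p-\tfrac32+\varepsilon<p-\tfrac76,\qquad\gamma(\tau_1\sqcup\tau_2)=p-1+\varepsilon>p-1.$$

Put $X=X_{\tau_1\sqcup\tau_2}$, $S=Z_{\tau_1}$ and $T=Z_{\tau_2}$. Proposition~\ref{prop:neg} gives $\kappa(X)=-\infty$. The surface $S$ is smooth and of general type, by Proposition~\ref{prop:model}(1) and Corollary~\ref{cor:S}. Proposition~\ref{prop:regular}(b) gives $\kappa(T)=\kappa(X_{\tau_2})\ge0$. By Lemma~\ref{lem:fib}, $X\to S$ and $X\to T$ are separable fibrations, and the generic fibre of the first has non-negative Kodaira dimension. The generic fibre of the second is the regular projective model of $y^2=t+b^p$ over $k(T)$. It is a double cover of $\mathbb P^1$ with branch divisor of degree $p+1$, so it has arithmetic genus $(p-1)/2$.

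It remains to choose \eqref{eq:tri} so that $\dim X=3+\sum n_i$ is small. Let $n_1$ be maximal with $\binom{n_1}2\le p-2$, and put $R=p-2-\binom{n_1}2$. Then $n_1<\sqrt{2p}+\frac12$ and $0\le R\le n_1-1$. By Gauss's theorem on sums of three triangular numbers,
$$R=\binom{n_2}2+\binom{n_3}2+\binom{n_4}2\qquad\text{with }n_2,n_3,n_4\ge1.$$
We have $\sum_{i=2}^4(n_i-\frac12)^2=2R+\frac34<2\sqrt{2p}$. The Cauchy--Schwarz inequality gives
$$n_2+n_3+n_4<\tfrac32+(72p)^{1/4}<\tfrac32+3p^{1/4}.$$
After discarding the $n_i$ equal to $1$, we get $\dim X\le d(p)$.

Finally, $d(p)\le2p-2$ for $p\ge11$. For $p=5$ and $p=7$, the choices $(3)$ and $(3,2,2)$ for $(n_i)$ give dimensions $6$ and $10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gt}]
Suppose that $n_1\ge n_2\ge2$ satisfy
\begin{equation}\label{eq:two}
\binom{n_1+1}2\le p-1\le\binom{n_1}2+\binom{n_2}2.
\end{equation}
Let $\tau_i$ be a single good block $(n_i,m_i)$ with $m_i\ge pn_i$. By Corollary~\ref{cor:big}, both $X_{\tau_i}$ are of general type. By Proposition~\ref{prop:neg} and Lemma~\ref{lem:fib}, the fibration $X_{\tau_1\sqcup\tau_2}\to Z_{\tau_2}$ has the required Kodaira dimensions. Its total space has dimension $n_1+n_2+1$.

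For $p=7,11,13$, take $n_1=n_2=3,4,4$ respectively. For $p\ge17$, let $n_1$ be maximal with $\binom{n_1+1}2\le p-1$. Then $5\le n_1<\sqrt{2p}$ and $\binom{n_1}2+2n_1\ge p-1$. Let $n_2$ be minimal with $\binom{n_2}2\ge2n_1$. Then $n_2\le n_1$, so \eqref{eq:two} holds, and $n_2<2\sqrt{n_1}+2$. In all cases $n_1+n_2+1\le d(p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $X$ be as in Theorem~\ref{thm:main}, and put $d=\dim X$. Take $Y=S$ if $m\le d-2$, and $Y=T$ otherwise. Then $m\ge\dim Y$ and $n-m\ge d-\dim Y$. Hence there are products $B_1,B_2$ of smooth curves of genus two, possibly reduced to a point, such that
$$X\times B_1\times B_2\to Y\times B_1$$
has total space of dimension $n$ and base of dimension $m$. The base and the generic fibre have non-negative Kodaira dimension, while the total space has Kodaira dimension $-\infty$.
\end{proof}

\begin{rem}
Other types give smaller examples for small $p$. For $p=5$, two good blocks $(2,2)$ give a separable counterexample of dimension $5$. For $p=7$, the good blocks $(3,2)$ and $(2,3)$ give one of dimension $6$. The bounds of \cite{CEKZ} in these cases are $9$ and $13$.
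\end{rem}

\begin{rem}\label{rem:sharp}
If all blocks of $\tau$ are good, then Propositions~\ref{prop:regular} and~\ref{prop:neg} show that $\kappa(X_\tau)=-\infty$ if and only if $\gamma(\tau)\ge p-1$. Since $\gamma(\tau)\le N(\tau)^2/2$, this forces $N(\tau)\ge\sqrt{2p-2}$. So the leading term of $d(p)$ cannot be improved with such types. We leave open whether some other construction gives separable counterexamples of dimension $o(\sqrt p)$.
\end{rem}

\end{document}
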